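\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bg}{\bar\gamma}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{ex}{Example}

\begin{document}

\begin{center}
{\Large\bf Optimal Dividend Payout at Small Interest Rates:\\[1mm] Barrier Policies and the Effect of Risk Aversion}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
We study the discrete-time dividend problem with discount factor $\beta$ and recursive risk sensitive preferences with coefficient $\gamma\ge0$. Its solution is in general a band policy, and the known conditions for a single barrier restrict the shape of the loss distribution. We show that for $\beta$ close to one such restrictions are unnecessary. Let the increments have positive mean, an adjustment coefficient $R$, and a density of bounded variation with an eventually monotone, light left tail. Let $\gamma_0\in(0,R]$ be the infimum of $-\psi'/\psi$, where $\psi$ is the ruin probability without dividends. For all $\beta$ close to one, a barrier policy is exactly optimal if $\gamma<\gamma_0$, and no barrier policy is optimal if $\gamma_0<\gamma<R$. The first case contains de Finetti's risk neutral problem. We also determine the optimal reserve level. For an arbitrary density it is asymptotic to $B(\gamma)/(1-\beta)$ if $0<\gamma<R$, where $B$ is an explicit unimodal function, and it stays bounded if $\gamma>R$. For normal increments we identify the optimal policy in all three regimes.

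\section{Introduction}

In the problem of de Finetti (1957), an insurance company pays dividends out of its surplus so as to maximise their expected present value up to ruin. The simplest rule is a barrier policy, which pays out whatever exceeds a fixed level. It has been known since Miyasawa (1962), Morrill (1966) and Gerber (1969) that the optimum is in general only a band policy, in which zones with and without payments alternate. Examples with several bands are given by Azcue and Muler (2005) and Albrecher and Garcia Flores (2023).

Much work has gone into deciding when one barrier suffices. For spectrally negative L\'evy processes this is so if the jump density is completely monotone (Loeffen, 2008) or log-convex (Kyprianou et al., 2010), or if the jump tail is log-convex (Loeffen and Renaud, 2010). In discrete time the surplus jumps in both directions and less is known. Porteus (1977) excludes bands in a related model for $PF_2$ densities, under conditions on the mode and on large losses. Albrecher et al.\ (2011) treat exponential claims and Brownian motion observed at Poisson times. All these results prescribe the shape of the distribution. Some restriction is unavoidable if one wants a barrier for all parameters: Miao (2026) shows that, among claims with increasing hazard rate, only exponential ones have this property.

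A second question concerns risk aversion. Following a proposal of Gerber and Shiu (2004), the expected utility of the discounted dividends was studied by Grandits et al.\ (2007) and B\"auerle and Ja\'skiewicz (2015). Our starting point is the model of B\"auerle and Ja\'skiewicz (2017), where future dividends are evaluated recursively by the entropic certainty equivalent with coefficient $\gamma$. They prove that a band policy is optimal, and that it is a barrier policy for left-sided exponential increments. In computations with three periods they find that the barrier can first rise with $\gamma$ and then fall quickly to zero, a pattern which they describe as surprising. Chakraborty et al.\ (2023) solve a Brownian counterpart, formulated in terms of model uncertainty. There a barrier is always optimal, and it vanishes exactly when the ambiguity parameter is at least twice the drift divided by the variance.

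We address both questions for an infinite horizon and a discount factor $\beta$ close to one, with the distribution of the increments $Z$ held fixed. Let $H(s)=-\ln\E e^{-sZ}$, let $R$ be the adjustment coefficient, and let $\psi$ be the ruin probability without dividends. There are three contributions.

The first is Theorem \ref{thm:barrier}. Suppose that Cram\'er's condition holds and that the density has bounded variation and is monotone near $-\infty$. It may have many modes, and its support may have gaps. Then
$$\gamma_0:=\inf_{x\ge0}\frac{-\psi'(x)}{\psi(x)}$$
lies in $(0,R]$. For all $\beta$ close to one, a barrier policy is optimal if $0\le\gamma<\gamma_0$, and no barrier policy is optimal if $\gamma_0<\gamma<R$. Optimality here is exact and holds for every initial surplus. We are not aware of an earlier result of this kind even for $\gamma=0$.

The second is Theorem \ref{thm:size}, which needs no condition on the shape of the density. The optimal reserve level $\xi$ is bounded in $\beta$ if $\gamma>R$, whereas for $0<\gamma<R$
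$$\lim_{\beta\to1}(1-\beta)\,\xi=\int_0^{H(\gamma)}\frac{dh}{\max\{s:H(s)\ge h\}}.$$
Since $H$ is concave, this proves the rise and fall of the reserve in the present regime and locates the peak.

The third is Theorem \ref{thm:normal} on normal increments. As $\gamma$ grows, the optimal policy is first a barrier policy, then has exactly two bands, and finally pays out everything.

Theorem \ref{thm:size} follows from rescaled sub- and supersolutions. Theorem \ref{thm:barrier} is more delicate, since near the barrier the marginal values of retaining and of paying differ only by an amount of order $1-\beta$. We borrow from free boundary theory the idea of magnifying the solution at the boundary and classifying the possible limits. The classification uses the Wiener--Hopf technique, in the spirit of Spitzer (1957) and of the ladder height approach to optimal stopping of Darling et al.\ (1972). The argument gives no explicit bound on how close $\beta$ must be to one, and it does not decide the single value $\gamma=\gamma_0$.

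Section \ref{sec:model} describes the model and Section \ref{sec:comp} contains two comparison lemmas. Section \ref{sec:size} treats the size of the reserve. Sections \ref{sec:marg} and \ref{sec:limit} prepare the structural result, which is proved in Section \ref{sec:barrier}. Section \ref{sec:normal} deals with normal increments, and Section \ref{sec:infl} discusses the role of $\gamma$.

\section{The Model}\label{sec:model}

The increments $Z_1,Z_2,\ldots$ of the surplus are independent copies of a random variable $Z$ with distribution function $G$. At a surplus $x\in\R_+=[0,\infty)$ the company pays a dividend $a\in[0,x]$, and the next surplus is $x-a+Z$. Payments end once the surplus is negative. Our standing assumptions are those of B\"auerle and Ja\'skiewicz (2017):
\begin{itemize}
\item[(A1)] $\E Z^+<\infty$,
\item[(A2)] $\PP(Z<0)>0$,
\item[(A3)] $Z$ has a density $g$.
\end{itemize}
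Put $\rho(X)=-\gamma^{-1}\ln\E e^{-\gamma X}$ for $\gamma>0$ and $\rho(X)=\E X$ for $\gamma=0$. This functional is monotone and translation invariant, and $\rho(X)\le\E X$. Let $\beta\in(0,1)$ and
$$\eps:=1-\beta .$$
A policy with dividends $a_1,a_2,\ldots$ has the value $\lim_{N\to\infty}[a_1+\beta\rho(a_2+\cdots+\beta\rho(a_N))]$, where each $\rho$ is taken conditionally on the past. The supremum over all policies is $J(x)$, and $J(x)=0$ for $x<0$. A policy is optimal if it attains $J(x)$ for every $x$. Define
$$Tv(x):=\sup_{0\le y\le x}\{x-y+\beta\rho(v(y+Z))\},\qquad \Gamma(x):=\beta\rho(J(x+Z)),\qquad x\ge0 .$$

We use the following facts from Theorems 2 and 4 and Lemma 3 of B\"auerle and Ja\'skiewicz (2017). For $\gamma=0$ they are classical and have the same proofs. On $\R_+$ the function $J$ is continuous and satisfies
\begin{equation}\label{bell}
x\le J(x)\le x+\E Z^+/\eps,\qquad J(x)=TJ(x)=x+\max_{0\le y\le x}\{\Gamma(y)-y\}.
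\end{equation}
It is optimal to pay down to the smallest maximiser in (\ref{bell}). Moreover, the value $J_\alpha$ of a stationary policy with decision rule $\alpha$ satisfies $J_\alpha(x)=\alpha(x)+\beta\rho(J_\alpha(x-\alpha(x)+Z))$. Hence every optimal stationary policy pays down to some maximiser in (\ref{bell}).

The set
$$\CC:=\{x\ge0:\ J(x)=\Gamma(x)\}$$
consists of the levels at which paying nothing attains the maximum. It contains $0$. It is compact, because $\Gamma$ is continuous and $\Gamma(x)-\beta x$ is bounded above. We call $\xi:=\max\CC$ the {\em optimal reserve}. It is the largest global maximiser of $\Gamma(x)-x$, and $J(x)-x$ is constant on $[\xi,\infty)$. The {\em barrier policy} at level $c$ pays $(x-c)^+$ at surplus $x$.

We write $Pv(x):=\E v(x+Z)$ and $S_k:=Z_1+\cdots+Z_k$, and we put
$$H(s):=-\ln\E e^{-sZ}\in[-\infty,\infty),\qquad R:=\max\{s\ge0:\ H(s)\ge0\}.$$
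The function $H$ is upper semicontinuous on $\R_+$ and strictly concave where it is finite. By (A2) it tends to $-\infty$. Thus $R$ is well defined, and $H$ is continuous on $[0,R]$ and positive on $(0,R)$. Under Cram\'er's condition $R$ is the usual adjustment coefficient. If $\E Z\le0$, or if the losses have no exponential moment, then $R=0$. For $N>0$ let
$$H_N(s):=-\ln\E e^{-\max(sZ,-N)}.$$
These functions are continuous and decrease to $H$ as $N\to\infty$.

\section{Comparison Results}\label{sec:comp}

\begin{lem}\label{lem:comp}
Let $v:\R\to\R$ be Borel measurable.
\begin{itemize}
\item[a)] Suppose that $v\ge0$ on $\R$ and that, on $\R_+$, $v(x)-x$ is bounded below and $Tv\le v$. Then $J\le v$.
\item[b)] Suppose that $v\le0$ on $(-\infty,0)$ and that, on $\R_+$, $v(x)-x$ is bounded above and $Tv\ge v$. Then $J\ge v$.
\end{itemize}
\end{lem}

\begin{proof}
In a) the number $d:=\sup(J-v)^+$ is finite. From $J\le v+d$ we get $J=TJ\le v+\beta d$ on $\R_+$. Hence $d\le\beta d$ and $d=0$. Part b) is symmetric.
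\end{proof}

The next bound holds uniformly in $\beta$ and $\gamma$.

\begin{lem}\label{lem:growth}
Let $s>R$ and choose $N$ with $H_N(s)\le0$. Then for all $\beta\in(0,1)$ and $\gamma\in[0,s]$,
$$\gamma J(x+t)\le\gamma J(x)+N+st,\qquad x\in\R,\ t\ge0 .$$
\end{lem}

\begin{proof}
Let $\gamma>0$, fix $x$ and put $v(y):=J(x)+(N+s(y-x))^+/\gamma$. Then $d:=\sup(J-v)^+$ is finite, and $J(y)\le v(y)$ if $y\le x$ or $y<0$. For any other $y$ write $J(y)=y-y'+\Gamma(y')$ with $y'\in[0,y]$. If $y'\le x$, then $J(y)\le y-x+J(x)\le v(y)$. If $y'>x$, then $\gamma v(y'+z)\le\gamma v(y')+\max(sz,-N)$ for all $z$. This gives $\Gamma(y')\le v(y')+\beta d$, and so $J(y)\le v(y)+\beta d$. Again $d=0$.
\end{proof}

\section{The Size of the Optimal Reserve}\label{sec:size}

For $0\le h\le\max H$ let $r(h):=\max\{s\ge0:H(s)\ge h\}$. This function is non-increasing, concave and upper semicontinuous, and therefore continuous. Define
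\begin{equation}\label{B}
B(\gamma):=\int_0^{H(\gamma)}\frac{dh}{r(h)}\quad\mbox{for }0<\gamma<R,\qquad B(\gamma):=0\quad\mbox{for }\gamma\ge R .
\end{equation}
Fix $\gamma>0$ and write $B=B(\gamma)$. Let $\Phi$ be the continuous function on $\R_+$ with
$$\Phi(0)=0,\qquad \Phi'=r(\Phi)\ \mbox{ on }(0,B),\qquad \Phi'=\gamma\ \mbox{ on }(B,\infty).$$
If $\gamma<R$, then $\Phi(B)=H(\gamma)$ and $\gamma<\Phi'\le R$ on $(0,B)$. In all cases $\Phi$ is concave.

\begin{thm}\label{thm:size}
Assume (A1)--(A3) and let $\gamma>0$. If $\gamma=R$, assume also that $H(R)=0$. Then, as $\beta\to1$,
$$\eps\,\xi\to B(\gamma)\qquad\mbox{and}\qquad \eps J(y/\eps)\to\Phi(y)/\gamma\quad\mbox{for every }y\ge0 .$$
If $\gamma>R$, then $\xi$ and $\sup_{x\ge0}(J(x)-x)$ are bounded uniformly in $\beta\in(0,1)$.
\end{thm}

\begin{proof}
In all cases considered, $\Phi(B)=H(\gamma)^+$. Let $\delta>0$.

{\em Upper bound for $J$.} Put $\Psi(y):=\delta+\Phi(y)+\delta\min(y,B)$ for $y\ge0$. This function is concave and its right derivative $\Psi'$ is at least $\gamma$. We claim that
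\begin{equation}\label{dini}
H_N(\Psi'(y))\le\Psi(y)\quad\mbox{for all }y\ge0,\mbox{ if $N$ is large.}
\end{equation}
For $y\ge B$ this follows from $H(\gamma)<\Psi(B)$. If $B>0$, the sets of $y\in[0,B]$ with $H_N(r(\Phi(y))+\delta)<\Phi(y)$ are relatively open and increase with $N$. They cover $[0,B]$ by the definition of $r$, so one of them equals $[0,B]$. This proves (\ref{dini}).

Let $v(x):=\Psi(\eps x)/(\gamma\eps)$ for $x\ge0$ and $v(x):=0$ for $x<0$. For $x\ge0$, concavity and $\Psi\ge\delta$ give
$$\gamma v(x+z)\le\gamma v(x)+\max(\Psi'(\eps x)z,-\delta/\eps),\qquad z\in\R .$$
By (\ref{dini}) we get $\beta\rho(v(x+Z))\le\beta(1+\eps)v(x)\le v(x)$ for small $\eps$. Since $v(x)-x$ is non-decreasing on $\R_+$, it follows that $Tv\le v$. Hence $J\le v$ by Lemma \ref{lem:comp}a.

{\em Lower bound for $J$.} For $\gamma\ge R$ the inequality $J(x)\ge x$ suffices, so let $\gamma<R$. Extend $\Phi$ by $\Phi(y):=Ry$ for $y<0$, and now put
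$$\Psi(y):=\frac1\delta\int_{y-\delta}^y\Phi(t)\,dt-2\gamma\delta,\qquad v(x):=\frac{\Psi(\eps x)}{\gamma\eps},\qquad x,y\in\R .$$
The derivative $\Psi'$ is uniformly continuous, takes values in $[\gamma,R]$, and equals $\gamma$ on $[B+\delta,\infty)$. We have $H(\Phi')\ge\Phi-\gamma\delta$ a.e.\ on $(-\infty,B+\delta]$. By Jensen's inequality, $H(\Psi')\ge\Psi+\gamma\delta$ on this interval. Dominated convergence, with the majorant $1+e^{-RZ}$, yields
$$\gamma\rho(v(x+Z))=\gamma v(x)+H(\Psi'(\eps x))+o(1)$$
uniformly in $x$. Therefore, for small $\eps$ and $0\le x\le x_1:=(B+\delta)/\eps$,
$$\gamma\beta\rho(v(x+Z))-\gamma v(x)\ge-\eps\Psi(\eps x)+\beta\gamma\delta-o(1)\ge0 .$$
So $Tv\ge v$ on $[0,x_1]$. For $x>x_1$ the choice $y=x_1$ in the definition of $T$ gives the same inequality. Hence $J\ge v$ by Lemma \ref{lem:comp}b. Letting $\delta\to0$ in both bounds proves the convergence of $\eps J(y/\eps)$.

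{\em The reserve.} On $\R_+$ the function $J(x)-x$ is maximal at $\xi$, so $J(\xi+z)\le\max(J(\xi)+z,0)$ for all $z$. Since $J(\xi)=\Gamma(\xi)$, we obtain for every $N>0$ that
\begin{equation}\label{top}
\gamma J(\xi)\le N\qquad\mbox{or}\qquad \eps\gamma J(\xi)\le\beta H_N(\gamma).
\end{equation}
Thus $\limsup\eps\gamma J(\xi)\le H(\gamma)^+=\Phi(B)$. As $\Phi$ is strictly increasing, $\limsup\eps\xi\le B$. If $\eps\xi\le y<B$ along a sequence, then $J$ has slope one on $[y/\eps,\infty)$. In the limit $\Phi(B)-\Phi(y)=\gamma(B-y)$, which contradicts $\Phi'>\gamma$ on $(0,B)$. Hence $\eps\xi\to B$.

Finally, let $\gamma>R$ and choose $N$ with $H_N(\gamma)<0$. Then (\ref{top}) gives $\xi\le J(\xi)\le N/\gamma$, and also $J(x)-x\le J(\xi)-\xi\le N/\gamma$ for $x\ge0$.
\end{proof}

\section{The Marginal Value of the Reserve}\label{sec:marg}

Until the end of Section \ref{sec:barrier} we assume in addition:
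\begin{itemize}
\item[(A4)] $R>0$ and $\E e^{-sZ}<\infty$ for some $s>R$,
\item[(A5)] $g$ has bounded variation on $\R$ and is non-decreasing on some half-line $(-\infty,z_0]$.
\end{itemize}
Assumption (A4) is Cram\'er's condition. It implies $\E Z>0$ and $H(R)=0$. We take $g$ left-continuous and fix $R<s_1<s_2<s_3$ with $\E e^{-s_3Z}<\infty$. The letters $c,C$ denote positive constants which may change from line to line. Markov's inequality, the bound $g(z)\le G(z+1)$ for $z\le z_0-1$, and integration by parts give
\begin{equation}\label{tail}
g(z)+G(z)\le Ce^{sz}\quad(z\in\R,\ 0\le s\le s_3),\qquad \int(1+e^{-s_3z})\,|dg(z)|<\infty .
\end{equation}
If $v$ is bounded, monotone and right-continuous, then by Fubini's theorem $Pv$ is Lipschitz continuous, with right derivative
\begin{equation}\label{der}
(Pv)'(x)=\int g(y-x)\,dv(y)=-\int v(x+z)\,dg(z).
\end{equation}
If $v$ is only measurable with $|v(y)|\le C(1+e^{-s_2y})$, then $Pv$ is still locally Lipschitz continuous, and the last integral is its derivative a.e. Primes denote right derivatives.

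Let $\psi(x):=\PP(x+S_k<0\mbox{ for some }k\ge0)$, so that $\psi=1$ on $(-\infty,0)$ and $\psi=P\psi$ on $\R_+$. The Cram\'er--Lundberg theorem states that $\psi(x)\le e^{-Rx}$ and that $e^{Rx}\psi(x)$ has a positive limit as $x\to\infty$ (Asmussen, 2003, Section XIII.5). We put
$$\gamma_0:=\inf_{x\ge0}\frac{-\psi'(x)}{\psi(x)}.$$
Equivalently, $\gamma_0$ is the largest $\gamma$ for which $e^{\gamma x}\psi(x)$ is non-increasing on $\R_+$.

\begin{lem}\label{lem:psi}
We have $-\psi'(x)/\psi(x)\to R$ as $x\to\infty$, and $0<\gamma_0\le R$.
\end{lem}

\begin{proof}
By (\ref{der}) and dominated convergence, $-\psi'(x)/\psi(x)\to\int e^{-Rz}dg(z)=R$. Also by (\ref{der}), for $x\ge0$,
\begin{equation}\label{psider}
-\psi'(x)=(1-\psi(0))g(-x)+\int_0^\infty(-\psi'(y))g(y-x)\,dy .
\end{equation}
Choose $d>0$ with $\PP(Z>d)>0$. If $-\psi'>0$ on $[x_0,\infty)$ with $x_0\ge0$, then the integral is positive for $x\ge x_0-d$. By induction it is positive on $\R_+$. It is also continuous in $x$, so $-\psi'$ is bounded away from zero on compact subsets of $\R_+$.
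\end{proof}

We next derive an equation for the marginal value $J'$. Put
$$f:=e^{-\gamma J},\qquad F:=Pf,\qquad Y:=(1-f)/\gamma,\qquad j:=Y(0),$$
where $Y:=J$ if $\gamma=0$. On $\CC$ we have $f=F^\beta\ge F$. Lemma \ref{lem:growth} shows that, uniformly in $\beta$ and $\gamma\in[0,R]$,
\begin{equation}\label{harn}
f(x+t)\ge ce^{-s_1t}f(x)\quad(x\in\R,\ t\ge0),\qquad\mbox{and hence}\qquad cf\le F\le Cf .
\end{equation}
The first equality in (\ref{der}) also holds for $v=Y$, since $Y'\le1$ on $(\xi,\infty)$. Thus $\Gamma$ is locally Lipschitz continuous, with $\Gamma'=\beta(PY)'/F$. By (\ref{bell}), $J$ is locally Lipschitz continuous on $\R_+$ and $J'=1+u$ a.e., where
$$u:=(\Gamma'-1)^+1_{\CC}.$$
We set $u=0$ on $(-\infty,0)$ and $m:=fu$. The measure $dY$ has the atom $j$ at zero and the density $f+m$ on $\R_+$. Therefore, for $x\ge0$,
\begin{equation}\label{Q}
Q(x):=F(x)(\Gamma'(x)-1)=\beta\big[jg(-x)-G(-x)+Pm(x)\big]-\eps F(x).
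\end{equation}
The function $Q$ is right-continuous, and our task is to determine its sign.

From now on we consider sequences
\begin{equation}\label{seq}
\beta_n\to1,\qquad \gamma_n\to\bg\in[0,R),\qquad\gamma_n\in[0,R).
\end{equation}
The index $n$ is mostly suppressed, and constants do not depend on it. For $K\ge0$ let
$$b:=\inf\{x\ge K:\ Q(x)\le0\}.$$
If $K\in\CC$, then $[K,b]\subset\CC$, because $\Gamma(x)-x$ increases on this interval. In that case $b$ is finite, $Q(b)\le0$, and $m=fQ/F\ge Q>0$ on $[K,b)$. The following lemma describes the situation on bounded sets.

\begin{lem}\label{lem:bottom}
Every sequence (\ref{seq}) has a subsequence and a number $K\ge0$, with $K=0$ if $\bg<\gamma_0$, such that along this subsequence $K\in\CC$, $b\to\infty$ and
\begin{equation}\label{bottom}
j\ge c,\qquad\int_0^Km(x)\,dx\le Cj,\qquad \frac1j\int_K^be^{s_2x}m(x)\,dx\to\infty .
\end{equation}
\end{lem}

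\begin{proof}
{\em Case $\bg=0$.} On $\R_+$ we have $\Gamma(x)\le J(x)\le x+\Gamma(x)$. Together with $\beta(1-F)\le1-F^\beta\le1-F$ this gives
\begin{equation}\label{Ysand}
\beta PY(x)\le Y(x)\le x+PY(x),\qquad x\ge0 .
\end{equation}
Iterating the left inequality $k=\lceil1/\eps\rceil$ times, we get $j\ge\beta^k\E[Y(S_k);S_1,\ldots,S_k\ge0]$. Now $Y(x)\ge\frac12\min(x,1/\gamma)$, $S_k/k\to\E Z>0$ a.s., and $\psi(0)<1$. Hence, for large $n$,
\begin{equation}\label{j}
j\ge c\min(1/\eps,1/\gamma)\to\infty .
\end{equation}
By (\ref{bell}) and $Y\le1/\gamma$ it follows that $Y(x)\le x+Cj$ on $\R_+$.

Helly's theorem gives a subsequence along which $Y/j$ converges pointwise to a bounded non-decreasing function $Y_\infty$. It vanishes on $(-\infty,0)$, $Y_\infty(0)=1$, and $Y_\infty=PY_\infty$ on $\R_+$ by (\ref{Ysand}). Optional stopping yields $Y_\infty=(1-\psi)/(1-\psi(0))$. Since this limit is continuous on $\R_+$, the convergence is uniform on each half-line $(-\infty,N]$. As $g$ has bounded variation, we obtain, uniformly in $x\ge0$,
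$$\frac{Q(x)}j\ge\frac\beta j\int_{[0,N]}g(y-x)\,dY(y)-\frac1j\ge-\psi'(x)-\|g\|_\infty\psi(N)-o(1).$$
Since $N$ is arbitrary, $Q/j\ge\gamma_0\psi-o(1)$ uniformly on $\R_+$. With $K=0$ this gives $b\to\infty$. The last assertion in (\ref{bottom}) follows from $m\ge Q$, Fatou's lemma and $\int_0^\infty e^{s_2x}\psi(x)dx=\infty$.

{\em Case $\bg>0$.} Along a subsequence the monotone functions $f$ converge pointwise to some $f_\infty$. The functions $F$ are uniformly Lipschitz continuous, so $F\to F_\infty:=Pf_\infty$ locally uniformly. By (\ref{bell}), $f\to f_\infty$ locally uniformly as well, and
\begin{equation}\label{finf}
e^{\bg x}f_\infty(x)=\min_{0\le y\le x}e^{\bg y}F_\infty(y),\qquad x\ge0 .
\end{equation}
Because $f(x)\le e^{-\gamma x}$ on $\R_+$ and $f=1$ elsewhere, the convergence is uniform on $\R$. By (\ref{der}),
$$Q=-\beta F'/\gamma-F\ \to\ Q_\infty:=-F_\infty'/\bg-F_\infty\qquad\mbox{uniformly on }\R_+ .$$
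The function $f_\infty$ satisfies (\ref{harn}). Since $f_\infty\le Pf_\infty$ on $\R_+$ and $f_\infty(\infty)=0$, optional stopping gives $f_\infty\le\psi$.

We claim that
\begin{equation}\label{ratio}
Q_\infty(x)/f_\infty(x)\to R/\bg-1>0\qquad\mbox{as }x\to\infty .
\end{equation}
Let $x_k\to\infty$. By (\ref{harn}) and Helly's theorem we may assume that $f_\infty(x_k+y)/f_\infty(x_k)$ converges pointwise to a positive function $\phi(y)$. These ratios are dominated by $C(1+e^{-s_1y})$. Hence $F_\infty(x_k+\cdot)/f_\infty(x_k)\to P\phi$ locally uniformly, and $\phi\le P\phi$. By (\ref{finf}), $e^{\bg y}\phi(y)$ is non-increasing on $\R$, and so is $e^{\bg y}P\phi(y)$.

Fix $y$, and let $x_k+y_k$ be a minimiser in (\ref{finf}) for $x=x_k+y$. If $(y_k)$ is unbounded below, then $e^{\bg t}\phi(t)$ is constant for $t\le y$. This gives $P\phi(y)\le e^{-H(\bg)}\phi(y)<\phi(y)$, a contradiction. So $(y_k)$ has a limit point $y'\le y$, and
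$$e^{\bg y}\phi(y)=e^{\bg y'}P\phi(y')\ge e^{\bg y}P\phi(y).$$
Thus $\phi=P\phi$ on $\R$. By the theorem of Deny (1960), when $Z$ has a density, every non-negative continuous solution of this equation is a mixture of the exponentials $e^{-sy}$ with $s\in\R$ and $\E e^{-sZ}=1$. Here these are $1$ and $e^{-Ry}$. Since $e^{\bg y}\phi(y)$ is non-increasing and $\phi(0)=1$, we get $\phi(y)=e^{-Ry}$. Now (\ref{ratio}) follows from (\ref{der}) by dominated convergence.

Choose $K_0$ such that $Q_\infty\ge cf_\infty$ on $[K_0,\infty)$. The functions $\Gamma(x)-x$ converge locally uniformly to $-\bg^{-1}\ln F_\infty(x)-x$, which is at least $(R/\bg-1)x$. Choose $K>K_0$ at which this limit exceeds its maximum over $[0,K_0]$. For large $n$ we have $Q>0$ on $[K_0,K]$, and therefore $K\in\CC$.

If $\bg<\gamma_0$, we can take $K=0$ instead. Indeed, for $\gamma\le\gamma_0$ the function $v=-\gamma^{-1}\ln\psi$ satisfies $v'\ge1$ and $\rho(v(x+Z))=v(x)$ on $\R_+$. Lemma \ref{lem:comp}a gives $f\ge\psi$. Hence $f_\infty=\psi$ and $Q_\infty\ge(\gamma_0/\bg-1)\psi$ on $\R_+$.

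With either choice, $Q_\infty(x)\ge ce^{-s_1x}$ for $x\ge K$, so $b\to\infty$. Moreover $j\to(1-f_\infty(0))/\bg>0$ and $\int_0^Km\le Y(K)\le1/\gamma$. Fatou's lemma completes the proof of (\ref{bottom}).
\end{proof}

The next lemma shows that the influence of small reserves on $Q$ near $b$ is under control.

\begin{lem}\label{lem:apriori}
Along the subsequence of Lemma \ref{lem:bottom},
$$\int_0^be^{s_2x}m(x)\,dx\le C\eps f(b)e^{s_2b}\qquad\mbox{and}\qquad 1+j=o\big(\eps f(b)e^{s_2b}\big).$$
\end{lem}

\begin{proof}
Put $D:=\eps f(b)+e^{-s_2b}$. From (\ref{Q}) and $Q(b)\le0$ we get $Pm(b)\le CD$. Similarly,
\begin{equation}\label{super}
\beta Pm(x)\le m(x)+\eps f(x)+G(-x),\qquad K\le x<b .
\end{equation}
We first show that for each fixed $L>0$
\begin{equation}\label{local}
\int_{b-L}^bm(x)\,dx=O(D).
\end{equation}
Since $g$ has bounded variation, there are open intervals $I_-\subset(-\infty,0)$ and $I_+\subset(0,\infty)$ on which $g\ge c$. Call $y\in\R$ {\em good} if $\int_{y-\delta}^{y+\delta}m(b+t)dt=O(D)$ for some $\delta>0$. All points of $I_-$ are good, because $Pm(b)\le CD$.

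If $y<0$ is good and $z\in I_-\cup I_+$, then $y+z$ is good. To see this, integrate (\ref{super}) over $(b+y-\delta,b+y+\delta)$ with $\delta$ small. By (\ref{tail}) and (\ref{harn}) the right-hand side gives $O(D)$. The left-hand side gives at least $c\delta\int_{y+z-\delta}^{y+z+\delta}m(b+t)dt$. Hence all points of $\bigcup_{k\ge1}kI_-$ are good, and this set contains a negative half-line. Steps from $I_+$ then show that every $y\le0$ is good. Now (\ref{local}) follows by compactness.

Next let $\chi(x):=(e^{s_2x}-e^{s_2K})^+$ and $\kappa(t):=\E[e^{-s_2Z};Z<-t]$. For $y\in[K,b]$,
$$\int_K^b\chi(x)g(y-x)\,dx=\E[\chi(y-Z);\,y-Z\le b]\ge\big(e^{-H(s_2)}-\kappa(b-y)\big)e^{s_2y}-e^{s_2K}.$$
Multiply (\ref{super}) by $\chi$ and integrate over $[K,b]$. Using (\ref{tail}) and (\ref{harn}) in the second step, we obtain
$$\int_K^b\big[\beta e^{-H(s_2)}-1-\kappa(b-y)\big]e^{s_2y}m(y)\,dy\le\int_K^be^{s_2x}\big(\eps f(x)+G(-x)\big)dx\le CDe^{s_2b}.$$
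The expression in square brackets is bounded. Since $H(s_2)<0$, it exceeds a positive constant for $y\le b-L$, provided $L$ and $n$ are large. Together with (\ref{local}) this gives
$$\int_K^be^{s_2y}m(y)\,dy\le CDe^{s_2b}=C\big(\eps f(b)e^{s_2b}+1\big).$$
Both assertions now follow from (\ref{bottom}).
\end{proof}

\section{A Limit Problem on the Real Line}\label{sec:limit}

We shall see that the functions $u(b+\cdot)/\eps$ converge to a solution of the following problem. On the positive half-line it contains only an inequality, so bands above $b$ are not excluded in advance.

\begin{lem}\label{lem:liou}
Let $X$ be an integrable random variable which has a density and takes both signs with positive probability. Suppose that $\E e^{-aX}>1$ and $\E e^{-a'X}<\infty$ for some $0<a<a'$. Let $U$ be Borel measurable with $0\le U(y)\le C(1+e^{-ay})$, and put $V(y):=\E U(y+X)-1$. Assume that
$$U=V\ \mbox{ on }(-\infty,0],\qquad V(0)=0,\qquad U\le V^+\ \mbox{ on }(0,\infty).$$
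Then $U=0$ on $\R_+$, and there is $c>0$ such that $U(y)-U(y')\ge c(y'-y)$ for $y<y'\le0$.
\end{lem}

\begin{proof}
Let $M(s):=\E e^{-sX}$, and let $\theta$ be the largest root of $M(s)=1$ in $[0,a']$. By convexity, $\theta<a$, and $\theta=0$ only if $\E X\le0$. For a function $v$ write $v^*(s):=\int_{-\infty}^0e^{sy}v(y)dy$.

{\em Step 1: $U^*(s)<\infty$ for all $s>\theta$.} Transforming the equation $U=V$ gives
$$(M(s)-1)U^*(s)=\frac1s-\E\int_0^Xe^{s(y-X)}U(y)\,dy,\qquad a<{\rm Re}\,s<a'.$$
Both $M$ and the right-hand side are analytic for $0<{\rm Re}\,s<a'$, and $M\ne1$ on $(\theta,a')$. By Landau's theorem, the Laplace transform of a non-negative function is singular at the real point of its axis of convergence (Widder, 1941, Chapter II, Theorem 5b). Hence this point does not lie to the right of $\theta$.

{\em Step 2: factorisation.} Consider the random walk with steps distributed as $X$. Let $\pi_+$ and $\pi_-$ be the possibly defective laws on $(0,\infty)$ of the absolute values of its first ascending and descending ladder heights. Define
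$$A_\pm v(y):=\int v(y\pm h)\,\pi_\pm(dh),\qquad p_\pm(s):=\int e^{\mp sh}\pi_\pm(dh).$$
The Wiener--Hopf identities (Feller, 1971, Section XII.3) state that
$$\E v(\cdot+X)=A_+v+A_-v-A_-A_+v,\qquad \pi_-(dh)=\sum_{k\ge0}\int\PP(-X-x\in dh)\,\pi_+^{*k}(dx).$$
By the second identity, $\pi_-$ has a density and $p_-(a')\le M(a')/(1-p_+(a'))<\infty$. By the first, $1-M=(1-p_+)(1-p_-)$. Hence $p_-(\theta)=1$ if $\theta>0$. The same is true for $\theta=0$, since then $\pi_-$ is a probability measure. Moreover, $p_-'(\theta)>0$, and $|p_-(s)|<1$ for ${\rm Re}\,s\le\theta$, $s\ne\theta$. By the Riemann--Lebesgue lemma, $p_-(s)\to0$ as $|s|\to\infty$ with ${\rm Re}\,s\le a$. So there is $\theta_1\in(\theta,a)$ such that the simple zero $\theta$ is the only zero of $p_--1$ with ${\rm Re}\,s\le\theta_1$.

Put $W:=U-A_+U$. Then $|W(y)|\le C(1+e^{-ay})$, and by Step 1 the integral $W^*(s)$ converges absolutely for ${\rm Re}\,s>\theta$. The factorisation gives
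\begin{equation}\label{W}
A_-W-W=V+1-U\ \mbox{ on }\R,\qquad\mbox{and so}\qquad A_-W=W+1\ \mbox{ on }(-\infty,0].
\end{equation}

{\em Step 3: the form of $W$ on $(-\infty,0]$.} Transforming the last equation, we get for $\theta<{\rm Re}\,s<a$
$$(p_-(s)-1)W^*(s)=\frac1s+\int\!\!\int_{-h}^0e^{s(y+h)}W(y)\,dy\,\pi_-(dh).$$
The double integral is analytic on ${\rm Re}\,s<a$, where it is bounded by $C\int he^{ah}\pi_-(dh)$. Also, $W^*$ is bounded on ${\rm Re}\,s\ge(\theta+\theta_1)/2$ and tends to zero as $s\to+\infty$. Thus $W^*$ extends to a meromorphic function in the plane which is bounded at infinity, that is, to a rational function. It has at most simple poles at $0$ and $\theta$ if $\theta>0$, and at most a double pole at $0$ if $\theta=0$. Therefore
$$W(y)=c_0+c_1e^{-\theta y}\quad(\theta>0),\qquad W(y)=c_0-c_1y\quad(\theta=0)$$
for a.e.\ $y\le0$. By (\ref{W}) this holds for every $y\le0$, since $\pi_-$ has a density. Substitution into (\ref{W}) shows that $c_0<0$ in the first case and $c_1>0$ in the second. So on $(-\infty,0]$ we have
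$$\mbox{(i) }\ W\le0\qquad\mbox{or}\qquad\mbox{(ii) }\ W\mbox{ decreases with slope at most }-c<0 .$$

{\em Step 4: $W\le0$ on $(0,\infty)$.} Let $y>0$. We claim that $\int_{[y,\infty)}W(y-h)\pi_-(dh)\le1$. This is clear in case (i). In case (ii) we use $W(0)=-A_+U(0)\le0$ and (\ref{W}) to bound the integral by
$$\int_{[y,\infty)}W(-h)\,\pi_-(dh)\le1+W(0)-W(0)\,\pi_-((0,y))\le1 .$$
If $W(y)>0$, then $U(y)>0$ and hence $U(y)\le V(y)$. By (\ref{W}), $W(y)\le A_-W(y)-1$. It follows that
$$W^+(y)\le\int_{(0,y)}W^+(y-h)\,\pi_-(dh)\qquad\mbox{for all }y>0 .$$
Iteration gives $W^+(y)\le C\pi_-^{*k}((0,y))\to0$.

{\em Step 5: conclusion.} The number $\ell:=\limsup_{y\to\infty}U(y)$ is finite, and $U\le V^+$ implies $\ell\le(\ell-1)^+$. So $\ell=0$, and $A_+^kU\to0$ pointwise. Iterating $U=W+A_+U$ yields
\begin{equation}\label{series}
U=\sum_{k\ge0}A_+^kW .
\end{equation}
By Step 4 we get $U=0$ on $\R_+$, and then $W=0$ on $\R_+$. In case (i), (\ref{series}) would give $U\equiv0$, contrary to $V(0)=0$. So (ii) holds and $W$ is non-increasing on $\R$. Every term in (\ref{series}) is then non-increasing, and the term $k=0$ gives the required slope.
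\end{proof}

\section{Optimality of a Barrier Policy}\label{sec:barrier}

We now show that $\Gamma'-1$ changes sign only once on $[K,\infty)$.

\begin{lem}\label{lem:cross}
Along a further subsequence of the one in Lemma \ref{lem:bottom}, $Q<0$ on $(b,\infty)$. Consequently $\xi=b$ and $[K,\xi]\subset\CC$.
\end{lem}

\begin{proof}
We centre at $b$ and rescale:
$$\hat f(y):=\frac{f(b+y)}{f(b)},\qquad \hat F:=P\hat f,\qquad U_n(y):=\frac{u(b+y)}\eps,\qquad \hat m:=\hat fU_n .$$
For $y\ge-b$ let $\hat Q(y):=Q(b+y)/(\eps f(b))$ and $V_n:=\hat Q/\hat F=(\Gamma'(b+\cdot)-1)/\eps$. Then $0\le U_n\le V_n^+$, $U_n=V_n$ on $[K-b,0)$, and $V_n(0)\le0$. Equation (\ref{Q}) becomes
\begin{equation}\label{Qhat}
\hat Q=P(\beta\hat m-\hat f)+\eta_n,\qquad \eta_n(y):=\beta\,\frac{jg(-b-y)-G(-b-y)}{\eps f(b)} .
\end{equation}
By Lemma \ref{lem:apriori} we have $\int_{-\infty}^0e^{s_2y}\hat m(y)dy\le C$. That lemma and (\ref{tail}) give, for $y\ge-b$,
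\begin{equation}\label{low}
P(\hat m1_{(-\infty,0]})(y)\le Ce^{-s_2y},\qquad|\eta_n(y)|\le o(1)\,e^{-s_2y}.
\end{equation}

{\em Step 1: the numbers $M_n:=\sup_{y>0}U_n(y)$ are bounded.} Each $M_n$ is finite, since $\Gamma'$ is locally bounded and $\CC$ is compact. Let $\E^y$ denote expectation when $Z$ has the density $\hat f(y+z)g(z)/\hat F(y)$. By (\ref{harn}), $\hat F(y)\ge ce^{-s_1y}$ for $y>0$. Hence
\begin{equation}\label{Vn}
V_n(y)\le\E^y[U_n(y+Z);\,y+Z>0]+Ce^{-(s_2-s_1)y}-1,\qquad y>0 .
\end{equation}
So there is $y_0$, independent of $n$, such that
\begin{equation}\label{far}
V_n\le M_n-\tfrac12\ \mbox{ on }(y_0,\infty),\qquad\mbox{and therefore}\qquad M_n=\sup_{0<y\le y_0}U_n(y).
\end{equation}
Fix $d>0$ with $G(-d)>0$. Under $\E^y$ the event $\{Z\le-d\}$ has probability at least $G(-d)\hat f(y)/\hat F(y)$. By (\ref{harn}) this exceeds a constant $p>0$. Let $M_{n,k}$ be the supremum of $U_n$ over $(0,kd]$, with $M_{n,0}:=0$. Then (\ref{Vn}) gives $M_{n,k}\le pM_{n,k-1}+(1-p)M_n+C$. By induction, $M_n-M_{n,k}\ge p^kM_n-kC$. For a fixed $k\ge y_0/d$ the left-hand side vanishes, so $M_n\le kC/p^k$.

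{\em Step 2: passage to the limit.} By (\ref{harn}), $\hat m\le C\hat Q^+$ on $[-b,\infty)$. We also have $\hat f\le1$ on $\R_+$ and $\hat f\ge1$ elsewhere. Thus (\ref{harn}), (\ref{Qhat}), (\ref{low}) and Step 1 yield
\begin{equation}\label{dom}
\hat m(y)+U_n(y)+\hat f(y)\le C(1+e^{-s_2y}),\qquad y\in\R .
\end{equation}
For $y\ge-b$ we have $\hat f(y)=\exp(-\gamma y-\gamma\eps\int_0^yU_n)$, so $\hat f(y)\to e^{-\bg y}$ locally uniformly. Pass to a subsequence along which $U_n\to U$ in the weak$^*$ topology of $L^\infty$ on every bounded interval. By (\ref{dom}) and (\ref{der}), the functions $P\hat m$ and $\hat F$ converge pointwise and are uniformly Lipschitz continuous on bounded sets. Hence, locally uniformly,
$$V_n(y)\to V(y):=\E U(y+X)-1,$$
where $X$ has the density $e^{H(\bg)-\bg z}g(z)$.

Since $V\ge0$ on $(-\infty,0)$ and $V_n(0)\le0$, we have $V(0)=0$. After a change on a null set, $U=V$ on $(-\infty,0]$ and $0\le U\le V^+$ on $(0,\infty)$. The bounds on $\hat m$ and $M_n$ give $U(y)\le C(1+e^{-ay})$ with $a:=s_2-\bg$. Moreover, $\E e^{-aX}=e^{H(\bg)-H(s_2)}>1$. So Lemma \ref{lem:liou} applies with $a':=s_3-\bg$. It shows that $U=0$ on $\R_+$, that $V$ is non-increasing, and that
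\begin{equation}\label{slope}
V'\le-c\,\PP(X\le-d)<0\quad\mbox{a.e.\ on }(-\infty,d).
\end{equation}
In particular $V<0$ on $(0,\infty)$. Since $0\le U_n\le V_n^+$ on $\R_+$ and $U_n=V_n$ on $[K-b,0)$, we conclude that $U_n\to U$ locally uniformly on $\R$. By (\ref{far}), $M_n\to0$. Using (\ref{far}) once more, we find for every $\delta>0$ that
\begin{equation}\label{away}
\hat Q<0\ \mbox{ on }[\delta,\infty)\quad\mbox{for large }n .
\end{equation}

{\em Step 3: the neighbourhood of $b$.} By (\ref{der}), (\ref{dom}) and the locally uniform convergence just proved, the derivative of $P(\beta\hat m-\hat f)$ converges in $L^\infty[0,d]$ to the derivative of $e^{-H(\bg)-\bg y}V(y)$. By (\ref{slope}) and $V(0)=0$, the limit is at most $-c<0$ a.e.\ on some interval $[0,\delta]$.

Consider the two parts of $\eta_n$ on $[0,\delta]$. The part containing $G$ has the derivative $\beta g(-b-y)/(\eps f(b))=o(1)$. The part containing $g$ is non-increasing for large $n$, by (A5). Hence $\hat Q$ is strictly decreasing on $[0,\delta]$ for large $n$. Since $\hat Q(0)\le0$, this and (\ref{away}) prove the lemma.
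\end{proof}

We arrive at the main result.

\begin{thm}\label{thm:barrier}
Assume (A1)--(A5). Then $0<\gamma_0\le R$ and the following statements hold.
\begin{itemize}
\item[a)] For every $\gamma_1\in[0,\gamma_0)$ there is $\beta_0<1$ such that, for all $\beta\in(\beta_0,1)$ and $\gamma\in[0,\gamma_1]$, the barrier policy at level $\xi$ is optimal. It is the only optimal stationary policy.
\item[b)] If $\gamma_0<\gamma<R$, then for all $\beta$ close to one no barrier policy is optimal.
\item[c)] For every $\gamma_1\in[0,R)$ there are $K<\infty$ and $\beta_0<1$ such that $[K,\xi]\subset\CC$ for all $\beta\in(\beta_0,1)$ and $\gamma\in[0,\gamma_1]$. Thus any further bands stay in a fixed bounded interval.
\item[d)] If $\gamma=0$, then $\displaystyle\xi\sim\frac2R\ln\frac1{1-\beta}$ as $\beta\to1$.
\end{itemize}
\end{thm}

\begin{proof}
The bounds on $\gamma_0$ are in Lemma \ref{lem:psi}.

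a) Otherwise the statement fails along a sequence (\ref{seq}) with $\bg\le\gamma_1$. Apply Lemmas \ref{lem:bottom} and \ref{lem:cross}, with $K=0$. Along a subsequence, $\Gamma(y)-y$ is strictly increasing on $[0,\xi]$ and strictly decreasing on $[\xi,\infty)$. So $\min(x,\xi)$ is the only maximiser in (\ref{bell}), a contradiction.

b) Fix $\gamma\in(0,R)$, and suppose that barrier policies at levels $c_n$ are optimal for a sequence $\beta_n\to1$. Then $J=\Gamma$ on $[0,c_n]$ and $J(x)-x$ is constant on $[c_n,\infty)$. Along the subsequence of Lemma \ref{lem:bottom}, $J(x)-x$ is strictly increasing on $[K,b]$, so $c_n\ge b\to\infty$. The limit $f_\infty$ in the proof of that lemma therefore satisfies $f_\infty=Pf_\infty$ on $\R_+$. Optional stopping gives $f_\infty=\psi$. By (\ref{finf}), $e^{\gamma x}\psi(x)$ is non-increasing on $\R_+$, which means that $\gamma\le\gamma_0$.

c) Otherwise there is a sequence (\ref{seq}) whose $n$-th member satisfies $[n,\xi]\not\subset\CC$. This contradicts Lemma \ref{lem:cross}.

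d) It suffices to argue along the subsequences of Lemma \ref{lem:cross}. There $K=0$, $b=\xi$, $f\equiv1$ and $m=u$, and $c/\eps\le j\le C/\eps$ by (\ref{j}) and (\ref{bell}). Lemma \ref{lem:apriori} gives $e^{s_2\xi}\ge\eps^{-2}$ for large $n$.

For the converse let $0<s<R$ and $\lambda:=\sup_xe^{sx}u(x)<\infty$. By (\ref{Q}) and (\ref{tail}),
$$Q(x)+\eps\le\big(Cj+e^{-H(s)}\lambda\big)e^{-sx},\qquad x\ge0 .$$
Since $u\le Q^+$ and $H(s)>0$, we get $\lambda\le Cj$. As $Q>0$ on $[0,\xi)$, it follows that $e^{s\xi}\le C\eps^{-2}$. Both $s$ and $s_2$ can be taken arbitrarily close to $R$.
\end{proof}

\section{Normal Increments: Case Study}\label{sec:normal}

Let $Z$ be normal with mean $\mu>0$ and variance $\sigma^2$. Then (A1)--(A5) hold, $H(s)=\mu s-\sigma^2s^2/2$ and $R=2\mu/\sigma^2$. The ratio
\begin{equation}\label{mlr}
\frac{g(y-x)}{g(-x)}=\exp\Big(\frac{2y(x+\mu)-y^2}{2\sigma^2}\Big)
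\end{equation}
increases in $x$ for $y>0$. Integrating it over $y<0$ shows that $G(-x)/g(-x)$ has a continuous negative derivative and tends to zero as $x\to\infty$. Theorem \ref{thm:barrier}a covers $\gamma<\gamma_0$. The next result computes $\gamma_0$ and treats all larger coefficients.

\begin{thm}\label{thm:normal}
For normal increments the following statements hold.
\begin{itemize}
\item[a)] $\displaystyle\gamma_0=\frac{\sum_{k\ge1}k^{-3/2}e^{-k\mu^2/(2\sigma^2)}}{\sigma\sqrt{2\pi}\,\big(\exp\big(\sum_{k\ge1}k^{-1}\PP(S_k<0)\big)-1\big)}<R$.
\item[b)] If $\gamma_0<\gamma<R$ and $\beta$ is close to one, then $\CC=\{0\}\cup[a,\xi]$ with $0<a<\xi$, and $a$ stays bounded as $\beta\to1$. It is optimal to pay everything on $[0,a)$, nothing on $(a,\xi]$, and $x-\xi$ above $\xi$.
\item[c)] If $\gamma\ge R$, then paying out the whole surplus is optimal for every $\beta\in(0,1)$.
\end{itemize}
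\end{thm}

\begin{proof}
a) Put $q:=-\psi'-\gamma_0\psi\ge0$ on $\R_+$. By (\ref{psider}) and $\psi=P\psi$,
\begin{equation}\label{q}
q(x)=(1-\psi(0))g(-x)-\gamma_0G(-x)+\int_0^\infty q(y)g(y-x)\,dy .
\end{equation}
Suppose that $\gamma_0=R$. Then $\int_0^\infty e^{Rx}q(x)dx\le\psi(0)$. The first two terms in (\ref{q}) have a positive sum on some half-line $[L,\infty)\subset\R_+$. The function $\chi(x):=(e^{Rx}-e^{RL})^+$ satisfies $\E\chi(y-Z)\ge\chi(y)$ by Jensen's inequality. Integrating (\ref{q}) against $\chi$ gives $\int\chi q>\int\chi q$, which is impossible. So $\gamma_0<R$.

By (\ref{q}) and (\ref{mlr}), $q(x)/g(-x)$ is non-decreasing. If $q(0)>0$, then $q/\psi$ would be continuous and positive on $\R_+$, with limit $R-\gamma_0>0$ by Lemma \ref{lem:psi}. This contradicts the definition of $\gamma_0$. Hence $\gamma_0=-\psi'(0)/\psi(0)$.

By Spitzer's identity (Asmussen, 2003, Section VIII.4), $-\min_{k\ge0}S_k$ is compound Poisson. Its L\'evy measure has the density $\nu(x)=\sum_{k\ge1}k^{-1}g^{*k}(-x)$ on $(0,\infty)$ and the total mass $\Sigma=\sum_{k\ge1}k^{-1}\PP(S_k<0)$. Since $\nu$ is bounded and continuous, $-\psi'(0)=e^{-\Sigma}\nu(0)$. Together with $\psi(0)=1-e^{-\Sigma}$ this gives the formula.

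b) It suffices to argue along the subsequences of Lemma \ref{lem:cross}. By (\ref{Q}),
$$\frac{Q(x)}{g(-x)}=\beta j-\beta\frac{G(-x)}{g(-x)}+\beta\int_0^\infty m(y)\frac{g(y-x)}{g(-x)}\,dy-\eps\frac{F(x)}{g(-x)} .$$
On $[0,K]$ the second term has derivative at least $c>0$, and the third is non-decreasing. The last term has derivative $O(\eps)$, because $F\le1$ and $|F'|\le\|g\|_\infty$. So for large $n$ the left-hand side is strictly increasing on $[0,K]$. By Lemma \ref{lem:cross}, there is $x_1\in[0,K]$ such that $\Gamma(x)-x$ strictly decreases on $[0,x_1]$, strictly increases on $[x_1,\xi]$ and strictly decreases afterwards. Theorem \ref{thm:barrier}b excludes $x_1=0$. Since $K\in\CC$, the assertion holds with $a\le K$.

c) The map $w\mapsto\beta\rho((w+Z)1_{\{Z\ge0\}})$ is a contraction of $\R_+$. Let $w$ be its fixed point, and put $v(x):=(x+w)1_{\{x\ge0\}}$ and $\phi(x):=e^{\gamma x}\E e^{-\gamma v(x+Z)}$. Then
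$$\phi'(x)=e^{\gamma x}\big(\gamma G(-x)-(1-e^{-\gamma w})g(-x)\big)$$
changes sign at most once, and only from plus to minus. Since $H(\gamma)\le0$,
$$\phi(\infty)=e^{-\gamma w-H(\gamma)}\ge e^{-\gamma w}=\phi(0)^\beta\ge\phi(0).$$
Hence $\phi\ge\phi(0)$ on $\R_+$. This means that $\beta\rho(v(x+Z))\le w+\beta x$, with equality at $x=0$. So $Tv=v$ on $\R_+$, with the unique maximiser $y=0$, and $J=v$ by Lemma \ref{lem:comp}.
\end{proof}

\section{Influence of Risk Aversion}\label{sec:infl}

Under (A1)--(A5), Theorems \ref{thm:size} and \ref{thm:barrier} give three orders of magnitude for the optimal reserve as $\beta\to1$:
$$\xi\sim\frac2R\ln\frac1{1-\beta}\quad(\gamma=0),\qquad \xi\sim\frac{B(\gamma)}{1-\beta}\quad(0<\gamma<R),\qquad \xi=O(1)\quad(\gamma>R).$$
By (\ref{B}), $B$ is a strictly increasing function of $H(\gamma)$ on $(0,R)$. Let $\gamma^*\in(0,R)$ be the unique solution of
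$$\E\big[Ze^{-\gamma^*Z}\big]=0 .$$
Then $B$ rises strictly from zero on $(0,\gamma^*]$ and falls strictly to zero on $[\gamma^*,R]$. Two shareholders on opposite sides of $\gamma^*$ hold asymptotically the same reserve if their values of $\E e^{-\gamma Z}$ agree.

The collapse at $R$ has a simple meaning. The certainty equivalent $\rho(Z)=H(\gamma)/\gamma$ of one period's profit is positive exactly when $\gamma<R$. Beyond this point a large reserve protects a business which the shareholder regards as unprofitable. If the losses have no exponential moment, then $R=0$, and by Theorem \ref{thm:size} every $\gamma>0$ keeps the reserve bounded.

Moderate risk aversion also leads to a long life of the company. Start at the barrier $\xi$. The probability of ruin before the next return to $\xi$ is at most $e^{-R\xi}$, so the expected time to ruin is at least $e^{R\xi}$. For $0<\gamma<\gamma_0$ this is exponentially large in $1/(1-\beta)$.

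\begin{ex}
For normal increments $\gamma^*=R/2$. With $\hat\gamma:=\max(\gamma,R-\gamma)$, the substitution $h=H(s)$ in (\ref{B}) gives
$$B(\gamma)=\sigma^2(R-\hat\gamma)-\mu\ln(R/\hat\gamma),\qquad0<\gamma<R .$$
This curve is symmetric about $\gamma^*$. Its height $(1-\ln2)\mu$ does not depend on $\sigma$. For $\mu=\sigma=1$ the three critical values are $\gamma^*=1$, $\gamma_0\approx1.30$ and $R=2$.
\end{ex}

\begin{ex}
B\"auerle and Ja\'skiewicz (2017) use the left-sided exponential density $\lambda e^{\lambda(z-d)}1_{\{z\le d\}}$ with $\lambda d>1$, and the double-exponential density $\frac12e^{-|z-\mu|}$ with $\mu>0$. In both cases the deficit at ruin is exponential, so $\psi(x)=\psi(0)e^{-Rx}$ and $\gamma_0=R$. Hence Theorem \ref{thm:barrier}a applies to every $\gamma<R$. We have $H(s)=sd+\ln(1-s/\lambda)$ and $H(s)=\mu s+\ln(1-s^2)$, respectively. The limiting barrier $B$ therefore peaks at
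$$\gamma^*=\lambda-\frac1d\qquad\mbox{and}\qquad\gamma^*=\frac{\sqrt{1+\mu^2}-1}{\mu}.$$
In the three-period computations of that paper a hump appears only for some parameters. For the infinite horizon and $\beta\to1$ it appears for all of them.
\end{ex}

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Albrecher, H., B\"auerle, N., Thonhauser, S. (2011). Optimal dividend-payout in random discrete time. {\em Statistics \& Risk Modeling} 28, 251--276.

Albrecher, H., Garcia Flores, B. (2023). Optimal dividend bands revisited: a gradient-based method and evolutionary algorithms. {\em Scandinavian Actuarial Journal}; arXiv:2207.01329.

Asmussen, S. (2003). {\em Applied Probability and Queues}, 2nd ed. Springer.

Azcue, P., Muler, N. (2005). Optimal reinsurance and dividend distribution policies in the Cram\'er--Lundberg model. {\em Mathematical Finance} 15, 261--308.

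B\"auerle, N., Ja\'skiewicz, A. (2015). Risk-sensitive dividend problems. {\em European Journal of Operational Research} 242, 161--171.

B\"auerle, N., Ja\'skiewicz, A. (2017). Optimal dividend payout model with risk sensitive preferences. {\em Insurance: Mathematics and Economics} 73, 82--93; arXiv:1605.09614.

Chakraborty, P., Cohen, A., Young, V.R. (2023). Optimal dividends under model uncertainty. {\em SIAM Journal on Financial Mathematics} 14; arXiv:2109.09137.

Darling, D.A., Liggett, T., Taylor, H.M. (1972). Optimal stopping for partial sums. {\em Annals of Mathematical Statistics} 43, 1363--1368.

de Finetti, B. (1957). Su un'impostazione alternativa della teoria collettiva del rischio. {\em Transactions of the XVth International Congress of Actuaries} 2, 433--443.

Deny, J. (1960). Sur l'\'equation de convolution $\mu=\mu*\sigma$. {\em S\'eminaire Brelot--Choquet--Deny, Th\'eorie du Potentiel} 4, expos\'e 5.

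Feller, W. (1971). {\em An Introduction to Probability Theory and Its Applications}, Vol.\ II, 2nd ed. Wiley.

Gerber, H.U. (1969). Entscheidungskriterien f\"ur den zusammengesetzten Poisson-Prozess. {\em Mitteilungen der Vereinigung Schweizerischer Versicherungsmathematiker} 69, 185--228.

Gerber, H.U., Shiu, E.S.W. (2004). Optimal dividends: analysis with Brownian motion. {\em North American Actuarial Journal} 8, 1--20.

Grandits, P., Hubalek, F., Schachermayer, W., \v{Z}igo, M. (2007). Optimal expected exponential utility of dividend payments in a Brownian risk model. {\em Scandinavian Actuarial Journal}, 73--107.

Kyprianou, A.E., Rivero, V., Song, R. (2010). Convexity and smoothness of scale functions and de Finetti's control problem. {\em Journal of Theoretical Probability} 23, 547--564.

Loeffen, R.L. (2008). On optimality of the barrier strategy in de Finetti's dividend problem for spectrally negative L\'evy processes. {\em Annals of Applied Probability} 18, 1669--1680.

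Loeffen, R.L., Renaud, J.-F. (2010). De Finetti's optimal dividends problem with an affine penalty function at ruin. {\em Insurance: Mathematics and Economics} 46, 98--108.

Miao, L. (2026). When are dividend barriers optimal? A distributional characterization in renewal risk models. arXiv:2611.00827.

Miyasawa, K. (1962). An economic survival game. {\em Journal of the Operations Research Society of Japan} 4, 95--113.

Morrill, J.E. (1966). One-person games of economic survival. {\em Naval Research Logistics Quarterly} 13, 49--69.

Porteus, E.L. (1977). On optimal dividend, reinvestment, and liquidation policies for the firm. {\em Operations Research} 25, 818--834.

Spitzer, F. (1957). The Wiener--Hopf equation whose kernel is a probability density. {\em Duke Mathematical Journal} 24, 327--343.

Widder, D.V. (1941). {\em The Laplace Transform}. Princeton University Press.

\endgroup
\end{document}
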